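\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sign}{\operatorname{sign}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{A sharp threshold for computing Firth's estimator in logistic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Firth's estimator in logistic regression maximizes the likelihood penalized by Jeffreys' prior. It is known to be finite for every data set, but the objective is not concave. This paper gives a sharp condition under which the estimator is unique and can be computed. If the bias-adjusted fitted probabilities at a stationary point lie in $[0,1]$, that point is the only global maximizer and can be found in polynomial time. It is enough that every fitted logit has estimated variance at most $2$. If these variances may reach $2+\varepsilon$, a model with $p$ parameters can have $2^{p-1}$ global maximizers, and it is NP-hard to approximate either the estimate or the maximum of the objective. The best additive error for the maximum attainable in polynomial time is determined up to a logarithmic factor. The results hold for every positive power of the prior.

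\noindent {\it Keywords:} Bias reduction; Computational complexity; Jeffreys' prior; Penalized likelihood.
\end{abstract}

\section{Introduction}\label{intro}

Binary responses with few events are common in epidemiology, genetics, ecology and political science. Logistic regression is the usual model for such data. Its maximum likelihood estimate is biased in small samples, however, and is infinite when the data are separated \citep{AA84}. A standard remedy is to multiply the likelihood by Jeffreys' prior. \citet{F93} showed that this removes the leading term of the bias. \citet{HS02} recommended it for separated data, together with tests and intervals based on the penalized likelihood.

Several properties of the method have been established. \citet{CIK08} showed that the prior is largest at the origin. \citet{KF21} proved that the estimate is finite whenever the model matrix has full rank, and that the log-prior is concave in the success probabilities. \citet{OT23} completed the proof of existence. Iterative fitting procedures are given by \citet{KF10,KF21}, a concave approximation to the objective by \citet{RA23}, and numerical evidence in high dimensions by \citet{KZ23}.

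These results leave two basic questions open. The penalized log-likelihood need not be concave in the coefficients, and the available procedures are designed to find a stationary point. How can one tell that the point found is the estimator? And can the estimator be computed in polynomial time at all? We know of no earlier general finite-sample answer to either question. Hardness results exist for concave penalties that promote sparsity \citep{CGWY14}. They do not apply to Jeffreys' prior, which is smooth and is determined by the design.

In this work, we answer both questions and show that the answers meet at one threshold. The threshold is expressed through the adjusted probabilities that already appear in Firth's score equations. When these are genuine probabilities, the stationary point is the unique global maximizer, and it solves a concave program. An arbitrarily small relaxation of this condition makes the problem NP-hard, whether or not the data are separated. The hard data sets have small integer covariates, and their responses are typical of a model with no covariate effects.

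The paper is organized as follows. Section \ref{setup} defines the adjusted probabilities and lists their properties. Section \ref{below} treats uniqueness and computation up to the threshold, and Section \ref{above} treats hardness beyond it. Section \ref{approx} gives an approximation algorithm for arbitrary data. Section \ref{final} discusses limitations and further problems. Proofs are in the Appendix.

\section{The adjusted probabilities}\label{setup}

Let $y\in\{0,1\}^n$ be the responses, and let $X$ be an $n\times p$ matrix of rank $p$ with rows $x_i^\top$. Write
\[
\pi(\eta)=\frac{e^\eta}{1+e^\eta},\qquad w(\eta)=\pi(\eta)\{1-\pi(\eta)\},\qquad L(\eta)=\log(1+e^\eta).
\]
For $\beta\in\mathbb R^p$, put $\eta_i=x_i^\top\beta$, $\pi_i=\pi(\eta_i)$ and $w_i=w(\eta_i)$, and let $\pi(\beta)$ be the vector of the $\pi_i$. The log-likelihood is $\ell(\beta)=\sum_i\{y_i\eta_i-L(\eta_i)\}$, and Fisher's information is $K(\beta)=\sum_iw_ix_ix_i^\top$. For a fixed rational $a>0$, the penalized log-likelihood is
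\begin{equation}\label{obj}
\ell_a(\beta)=\ell(\beta)+a\log\det K(\beta).
\end{equation}
Firth's estimator maximizes $\ell_{1/2}$. A maximizer always exists: $\ell\le0$, and the Cauchy--Binet formula shows that $\det K(\beta)\to0$ as $\|\beta\|\to\infty$.

The estimated variance of the $i$th fitted logit is $v_i=x_i^\top K(\beta)^{-1}x_i$, and its leverage is $h_i=w_iv_i$. The leverages sum to $p$, and those of any group of identical rows sum to at most one.

\begin{definition}[Certified points]
The adjusted probabilities at $\beta$ are
\[
\mu_i(\beta)=\pi_i-a\,h_i(1-2\pi_i),\qquad i=1,\ldots,n.
\]
A stationary point $\widehat\beta$ of $\ell_a$ is \emph{certified} if $0\le\mu_i(\widehat\beta)\le1$ for all $i$.
\end{definition}

For $a=1/2$, these quantities have the form of the bias-corrected predictions of \citet{KZ01}; see also \citet{P17}. The following properties are direct consequences of the definition.

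\begin{enumerate}
\item[(P1)] The gradient of $\ell_a$ is $X^\top\{y-\mu(\beta)\}$.
\item[(P2)] Since $\mu_i=\pi_i\{1-av_i(1-\pi_i)(1-2\pi_i)\}$, with a symmetric formula for $1-\mu_i$, a stationary point is certified if and only if
\[
a\,v_i\,|1-2\pi_i|\max\{\pi_i,1-\pi_i\}\le1\quad\text{for all }i.
\]
\item[(P3)] A stationary point with $\max_iv_i\le1/a$ is certified. For Firth's estimator, this says that no fitted logit has standard error above $\sqrt2$.
\item[(P4)] If all $\pi_i$ lie in $[\pi_0,1-\pi_0]$, the condition in (P3) holds as soon as $x_i^\top(X^\top X)^{-1}x_i\le\pi_0(1-\pi_0)/a$ for all $i$. This allows $p$ to be proportional to $n$.
\item[(P5)] If $X$ has exactly $p$ distinct rows, every stationary point is certified. Indeed, by (P1), $\mu_i$ is then the observed proportion in the group of observation $i$.
\item[(P6)] Suppose that $(2y_i-1)x_i^\top\gamma\ge0$ for all $i$. By (P1), a certified point has $\mu_i=y_i$ whenever $x_i^\top\gamma\ne0$. Separated data can thus be certified only in this boundary case.
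\end{enumerate}

A small example suggests what can go wrong. Consider a model with an intercept and one covariate $z$. There are 1000 subjects at $z=0$, ten of whom have the event, and two event-free subjects at $z=1$ and $z=-1$. The maximum likelihood slope is zero. If the subject at $z=-1$ is ignored, Firth's fitted probabilities are $10.5/1001$ and $1/4$, and the slope is about $3.4$. At that fit the ignored subject has probability about $0.0003$, and so has almost no influence. By symmetry, a slope of about $-3.4$ does equally well. Section \ref{above} makes this mechanism rigorous.

\section{Maximization up to the threshold}\label{below}

\subsection{A concave extension}

The log-likelihood depends on $y$ only through $X^\top y$. We may therefore replace $y$ by any element of the polytope
\[
\mathcal M=\{\mu\in[0,1]^n:\ X^\top\mu=X^\top y\}.
\]
We also let the probabilities vary freely. For $\pi\in(0,1)^n$ and $\mu\in\mathcal M$, define
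\[
F(\pi,\mu)=\sum_{i=1}^n\{\mu_i\log\pi_i+(1-\mu_i)\log(1-\pi_i)\}+a\log\det\sum_{i=1}^n\pi_i(1-\pi_i)x_ix_i^\top,
\]
and let $\bar\ell(\pi)=\min_{\mu\in\mathcal M}F(\pi,\mu)$. For every $\mu\in\mathcal M$ we have $F(\pi(\beta),\mu)=\ell_a(\beta)$. Hence $\bar\ell$ extends $\ell_a$ from the model to the whole cube.

\begin{theorem}\label{cert}
The function $\bar\ell$ is concave. If $\widehat\beta$ is certified, then
\begin{equation}\label{growth}
\bar\ell(\pi)\le\ell_a(\widehat\beta)-\tfrac12\|\pi-\pi(\widehat\beta)\|^2\quad\text{for all }\pi\in(0,1)^n.
\end{equation}
In particular, $\widehat\beta$ is the unique global maximizer of $\ell_a$. Conversely, if $\bar\ell$ attains its maximum at a point $\pi(\widehat\beta)$ of the model, then $\widehat\beta$ is a certified stationary point.
\end{theorem}

The output of any fitting procedure can thus be checked using only the fitted probabilities and the leverages.

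\subsection{Computation}

A local method might stop at another stationary point even when a certified one exists. This is avoided by the following two steps:
\begin{itemize}
\item[i.] Maximize $\bar\ell$. Each evaluation requires one determinant and one linear program.
\item[ii.] Regress the logits of the resulting probabilities on $X$ by least squares.
\end{itemize}

\begin{theorem}\label{alg}
Suppose that $X$ is rational and that $\ell_a$ has a certified point $\widehat\beta$. For any $\varepsilon>0$, a vector within distance $\varepsilon$ of $\widehat\beta$ can be computed in time polynomial in the length of the data and in $\log(1/\varepsilon)$.
\end{theorem}

\section{Hardness beyond the threshold}\label{above}

\subsection{Data sets built from graphs}

We follow the familiar plan of encoding a cut problem by coupling variables that each have two preferred values. The work lies in obtaining the two values and the coupling from Jeffreys' prior alone, while staying arbitrarily close to the threshold.

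Let $G$ be a graph with vertices $1,\ldots,k$ and maximum degree at most three. For $\sigma\in\{-1,1\}^k$, let $U(\sigma)$ count the edges $\{j,l\}$ with $\sigma_j=\sigma_l$, and let $U^*=\min_\sigma U(\sigma)$. The size of a maximum cut is the number of edges minus $U^*$.

Given an integer $r$, put
\[
m=r^2,\qquad N=kr^4,\qquad M=N^2,
\]
and choose an integer $Y\in[3N/4,5N/4]$. The model has an intercept $\alpha$ and slopes $b\in\mathbb R^k$, so that $p=k+1$ and $x_i^\top=(1,z_i^\top)$. With $e_1,\ldots,e_k$ the coordinate vectors, the data consist of:
\begin{itemize}
\item $M$ baseline subjects with $z=0$, of whom $Y$ have the event;
\item for each vertex $j$, $m$ subjects with $z=2e_j$ and $m$ with $z=-2e_j$, none with the event;
\item for each edge $\{j,l\}$, $r$ subjects with $z=e_j+e_l$ and $r$ with $z=-e_j-e_l$, none with the event.
\end{itemize}
These data are not separated. The ordinary score vanishes at $b=0$ and $\pi(\alpha)=Y/n$, so the maximum likelihood estimate is finite and has zero slopes. Define
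\begin{align*}
\Lambda_0&=(Y+a)\log\frac{Y+a}{M+2a}+(M-Y+a)\log\frac{M-Y+a}{M+2a}+a\log M,\\
\Lambda&=\Lambda_0+ka\{\log(4a)-1\}.
\end{align*}

\begin{proposition}\label{graph}
There are constants $C$ and $r_0$, depending only on $a$, such that the following hold for all $r\ge r_0$ and all $G$ and $Y$ as above.
\begin{enumerate}
\item[(i)] $\big|\max\ell_a-\Lambda+aU^*/(2r)\big|\le Ckr^{-3/2}$.
\item[(ii)] At every global maximizer, $|b_j|>\frac12\log(k+2)$ for all $j$, and $U(\sign b)\le U^*+Ckr^{-1/2}$.
\item[(iii)] At every global maximizer, $av_i\le1+Cr^{-1/2}$ for all $i$.
\end{enumerate}
\end{proposition}

If $G$ has no edges, $\ell_a$ is unchanged when any one slope changes sign. Parts (ii) and (iii) then show that the bounds in (P2) and (P3) cannot be raised without losing uniqueness.

\begin{corollary}
For every $p\ge2$ and $\varepsilon>0$, there is a data set with a finite maximum likelihood estimate for which $\ell_a$ has at least $2^{p-1}$ global maximizers, all satisfying $\max_iv_i\le(1+\varepsilon)/a$.
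\end{corollary}

\subsection{NP-hardness}

Let $\mathcal D_\varepsilon$ be the class of data sets that have an intercept, have covariates in $\{0,\pm1,\pm2\}$, and satisfy $\max_iv_i\le(1+\varepsilon)/a$ at every global maximizer of $\ell_a$. By (P3) and Theorem \ref{alg}, the estimator is computable in polynomial time on $\mathcal D_0$.

\begin{theorem}\label{hard}
For every $\varepsilon>0$ there is a constant $c=c(a,\varepsilon)>0$ such that each of the following tasks is NP-hard on $\mathcal D_\varepsilon$:
\begin{enumerate}
\item[(a)] computing $\max\ell_a$ within additive error $cp$;
\item[(b)] finding $\beta$ with $\ell_a(\beta)\ge\max\ell_a-cp$;
\item[(c)] finding a vector that is within $\frac12\log p$, in every coordinate, of some global maximizer.
\end{enumerate}
This remains true if the data are required not to be separated, and also if they are required to be separated.
\end{theorem}

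The maximum of \eqref{obj} subject to all slopes being zero has a closed form. Part (a) therefore also applies to the penalized likelihood ratio statistic for that hypothesis.

The responses in the hard instances are not unusual. Keep the design above, and let every subject have the event independently with probability $1/N$. For $r\ge3$ there are at most $3r^2k$ non-baseline subjects. By the union bound and Chebyshev's inequality, the responses have the required form with probability at least $1-3/r^2-16/N$. So a polynomial-time algorithm that performed any of the three tasks with probability $3/4$, for these designs and responses drawn from the model, would imply $\mathrm{NP}\subseteq\mathrm{BPP}$.

\section{Approximation for arbitrary data}\label{approx}

The error $cp$ in Theorem \ref{hard} is of the right order up to a logarithmic factor. The next result needs no condition on the variances or on separation.

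\begin{theorem}\label{apx}
Suppose that the entries of $X$ are integers of absolute value at most $B$. A vector $\beta$ with
\[
\ell_a(\beta)\ge\max\ell_a-2ap\log(2nB)-4
\]
can be computed in polynomial time.
\end{theorem}

\section{Concluding Remarks}\label{final}

Maximum likelihood in logistic regression is a concave problem. Penalization by Jeffreys' prior keeps it tractable as long as the adjusted probabilities stay in the unit interval, and no uniform relaxation of this condition is possible unless $\mathrm P=\mathrm{NP}$. Checking the condition costs almost nothing once a fit is available, so it can be reported routinely.

The results have two limitations. First, the condition is sufficient for global optimality but not necessary, and by (P6) it usually fails under separation. An uncertified fit may well be the estimator. Second, Theorem \ref{hard} concerns the global maximizer and is a worst-case statement over designs. It does not say that a root of the adjusted score equations is hard to find.

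Several problems remain. It would be useful to have a criterion that covers most separated data sets met in practice, and to close the logarithmic gap between Theorems \ref{hard} and \ref{apx}. Multinomial responses and other link functions also deserve study. The proof of Theorem \ref{cert} uses the canonical link in an essential way.

\appendix
\section{Proofs}

We use two standard algorithmic facts \citep{GLS88}. First, a linear program with a finite optimum over a nonempty rational polyhedron containing no line has an optimal vertex, which can be found in polynomial time. Second, consider a concave Lipschitz function on a rational box that can be evaluated to any precision in polynomial time. The ellipsoid method maximizes it within $\varepsilon$ in time polynomial in the encoding length of the box, the logarithm of the Lipschitz constant and $\log(1/\varepsilon)$.

\subsection{Proof of Theorem \ref{cert}}

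The determinant term of $F$ is concave in $\pi$ \citep[Theorem 2]{KF21}, because $\pi_i(1-\pi_i)$ is concave and $\log\det$ is concave and increasing. For $\mu_i\in[0,1]$, the $i$th term of the first sum has second derivative
\[
-\mu_i/\pi_i^2-(1-\mu_i)/(1-\pi_i)^2\le-1.
\]
Hence $F(\pi,\mu)+\|\pi\|^2/2$ is concave in $\pi$ for each $\mu\in\mathcal M$. In particular $\bar\ell$ is concave. At $\pi=\pi(\beta)$,
\begin{equation}\label{grad}
\frac{\partial F}{\partial\pi_i}=\frac{\mu_i-\pi_i}{w_i}+av_i(1-2\pi_i)=\frac{\mu_i-\mu_i(\beta)}{w_i}.
\end{equation}

Let $\widehat\beta$ be certified, and write $\widehat\pi=\pi(\widehat\beta)$ and $\widehat\mu=\mu(\widehat\beta)$. By (P1), $\widehat\mu\in\mathcal M$. By \eqref{grad}, the gradient of $F(\cdot,\widehat\mu)$ vanishes at $\widehat\pi$. Therefore
\[
\bar\ell(\pi)\le F(\pi,\widehat\mu)\le F(\widehat\pi,\widehat\mu)-\tfrac12\|\pi-\widehat\pi\|^2,
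\]
which is \eqref{growth}. Uniqueness follows on taking $\pi=\pi(\beta)$, since $X$ has full rank.

Conversely, let $\bar\ell$ be maximal at $\widehat\pi=\pi(\widehat\beta)$. It is the minimum of the smooth concave functions $F(\cdot,\mu)$ over the finitely many vertices $\mu$ of $\mathcal M$, and these all agree at $\widehat\pi$. So some convex combination of their gradients at $\widehat\pi$ is zero. The gradient \eqref{grad} is affine in $\mu$, and hence it vanishes for some $\mu\in\mathcal M$. This means that $\mu(\widehat\beta)\in\mathcal M$, so $\widehat\beta$ is stationary and certified. \qed

\subsection{Proof of Theorem \ref{alg}}

We first bound the fitted logits at $\widehat\beta$. If $|1-2\pi_i|\ge1/2$, then (P2) gives $v_i\le4/a$. Otherwise $v_i\le1/w_i\le6$. With $V=\max\{6,4/a\}$, we get $\operatorname{tr}(K^{-1}X^\top X)\le nV$, and so $X^\top X\preceq nVK$. Since $\eta^2w(\eta)\le\eta^2e^{-|\eta|}\le1$,
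\[
\sum_i\eta_i^2\le nV\sum_iw_i\eta_i^2\le n^2V.
\]
Thus $\widehat\pi\in[\xi,1-\xi]^n$ for a known rational $\xi$ with $\log(1/\xi)=O(n)$.

On this box the partial derivatives of $F(\cdot,\mu)$ are at most $2(1+a)/\xi$ in absolute value, so $\bar\ell$ is Lipschitz. It can be evaluated to any precision by approximating the logarithms and solving a linear program over $\mathcal M$. The ellipsoid method gives $\pi$ in the box with $\bar\ell(\pi)\ge\bar\ell(\widehat\pi)-\varepsilon'$. By \eqref{growth}, $\|\pi-\widehat\pi\|^2\le2\varepsilon'$.

The logit is $(2/\xi)$-Lipschitz on $[\xi,1-\xi]$, and the norm of $(X^\top X)^{-1}X^\top$ is at most exponential in a polynomial of the input length. Step ii therefore has error at most $\varepsilon$ for some $\varepsilon'$ with $\log(1/\varepsilon')$ polynomial in the input length and $\log(1/\varepsilon)$. \qed

\subsection{Proof of Proposition \ref{graph}}

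Put $\delta=1/r$. Throughout, $r$ is large in terms of $a$, and the constants in $O(\cdot)$ depend only on $a$. Let $R$ be the set of non-baseline subjects, so that $|R|\le2r^2k+3rk\le3r^2k$. Define
\[
\mathcal A=\{\alpha:\ 1/(2N)\le e^\alpha\le2/N\},\qquad u_j=m\,e^{\alpha+2|b_j|}.
\]
For $\alpha\in\mathcal A$ we have $me^\alpha\le2\delta^2/k$.

\medskip
\noindent\textit{Step 1: separating the intercept.}
Write $t_0=Mw(\alpha)$, $t=\sum_Rw_i$, $s=\sum_Rw_iz_i$ and $S=\sum_Rw_iz_iz_i^\top$. Then
\[
\det K=(t_0+t-s^\top S^{-1}s)\det S,\qquad 0\le s^\top S^{-1}s\le t.
\]
For $\alpha\in\mathcal A$, we have $t_0\ge N/4$ and $t\le3r^2k/4$, so $t/t_0\le3\delta^2$. Hence
\begin{equation}\label{split}
\ell_a(\alpha,b)=f(\alpha)+g(\alpha,b)+a\theta,\qquad0\le\theta\le3\delta^2,
\end{equation}
where
\[
f(\alpha)=Y\alpha-ML(\alpha)+a\log t_0,\qquad g(\alpha,b)=a\log\det S-\sum_RL(\eta_i).
\]
The maximum of $f$ is $\Lambda_0$. It is attained at $\alpha^*=\log\{(Y+a)/(M-Y+a)\}$, which belongs to $\mathcal A$.

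\medskip
\noindent\textit{Step 2: every stationary point satisfies}
\begin{equation}\label{region}
\alpha\in\mathcal A,\qquad u_j\le7a\quad\text{for all }j.
\end{equation}
The intercept equation in (P1) gives $|Y-M\pi(\alpha)|\le|R|+ap\le4\delta^2N$. This implies $\alpha\in\mathcal A$.

Choose $j$ with $|b_j|$ maximal. The data are invariant under $z\mapsto-z$, so we may assume $b_j\ge0$. The equation for $b_j$ is
\[
\sum_Rz_{ij}\pi_i=a\sum_Rz_{ij}h_i(1-2\pi_i).
\]
There are two groups of identical rows with $|z_{ij}|=2$ and at most six with $|z_{ij}|=1$. Each has total leverage at most one, so the right side is at most $10a$.

On the left side, an edge $\{j,l\}$ contributes $r\{\pi(\alpha+b_j+b_l)-\pi(\alpha-b_j-b_l)\}$. This is nonnegative because $b_j+b_l\ge0$. The vertex subjects contribute at least $2m\{\pi(\alpha+2b_j)-\pi(\alpha)\}$. Thus $m\pi(\alpha+2b_j)\le5a+2\delta^2$, which gives $u_j\le7a$. The other $u_l$ are no larger.

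\medskip
\noindent\textit{Step 3: the weights in the region \eqref{region}.}
For $i\in R$ we have $e^{\eta_i}\le7a\delta^2$. So both $w_i$ and $L(\eta_i)$ equal $e^{\eta_i}\{1+O(\delta^2)\}$. Summed over the $2m$ subjects of vertex $j$, each gives $u_j+O(\delta^2)$. Summed over the $2r$ subjects of an edge $\{j,l\}$, each gives $c_{jl}\{1+O(\delta^2)\}$, where
\begin{equation}\label{edge}
c_{jl}=2re^\alpha\cosh(b_j+b_l)\le2\delta\sqrt{u_ju_l}\le14a\delta.
\end{equation}

\medskip
\noindent\textit{Step 4: at a global maximizer, $u_j=a+O(\delta^{1/2})$ for every $j$.}
Let $C_0$ be a constant to be chosen, and take $r$ so large that $C_0\delta^{1/2}\le a/2$. The constants in this step do not depend on $C_0$. Suppose that
\[
J=\{j:\ |u_j-a|>C_0\delta^{1/2}\}
\]
is not empty. Define $b'$ by changing $b_j$, for each $j\in J$, to the positive value at which $u_j=a$. Then $(\alpha,b')$ also satisfies \eqref{region}. Let $S'$ be its matrix $S$.

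Subjects whose $z_i$ vanishes on $J$ have the same weights at both points. Let $S_0$ be their contribution to $S$, regarded as a matrix on the coordinates outside $J$. Its vertex terms give $S_0\succeq aI$.

The block of $S$ outside $J$ equals $S_0$ plus the contribution of the edges leaving $J$. By \eqref{edge}, that contribution is positive semidefinite with trace $O(\delta|J|)$. Also, $S_{jj}\le4(u_j+C_1\delta)$ for a constant $C_1$. The inequalities of Fischer and Hadamard give
\[
\log\det S\le\log\det S_0+\sum_{j\in J}\log\{4(u_j+C_1\delta)\}+O(\delta|J|).
\]
Discarding from $S'$ all edges that meet $J$ gives
\[
\log\det S'\ge\log\det S_0+|J|\log(4a)-O(\delta^2|J|).
\]
For the remaining subjects, whose $z_i$ does not vanish on $J$, the sum of $L(\eta_i)$ is at least $\sum_{j\in J}\{u_j-O(\delta^2)\}$ at $b$. At $b'$ it is at most $|J|\{a+O(\delta)\}$. Therefore, for a constant $C_2$,
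\[
g(\alpha,b')-g(\alpha,b)\ge\sum_{j\in J}\{\psi(u_j+C_1\delta)-C_2\delta\},\qquad\psi(u)=u-a-a\log(u/a).
\]
On $(0,8a]$ we have $\psi(u)\ge(u-a)^2/(128a)$. For large $r$, each summand is thus at least $\{C_0^2/(512a)-C_2\}\delta$. Choose $C_0$ so that this is at least $\delta$. By \eqref{split},
\[
\ell_a(\alpha,b')-\ell_a(\alpha,b)\ge\delta-3a\delta^2>0,
\]
a contradiction. Hence $J$ is empty.

\medskip
\noindent\textit{Step 5: the value of the objective.}
Consider any point with $\alpha\in\mathcal A$ and $|u_j-a|\le C_0\delta^{1/2}$ for all $j$. At such a point,
\[
|b_j|=\tfrac12\log\frac{u_j}{me^\alpha}\ge\tfrac12\log\frac{akr^2}{4}>\tfrac12\log(k+2).
\]
If $b_j$ and $b_l$ have the same sign, then
\[
c_{jl}=\delta\sqrt{u_ju_l}+O(\delta^3)=a\delta+O(\delta^{3/2}).
\]
If their signs differ, then $|b_j+b_l|=\frac12|\log(u_j/u_l)|\le1$, and $c_{jl}=O(\delta^3)$.

By Step 3 and the degree bound,
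\[
S=\diag(4u_j)+\sum_{\{j,l\}}c_{jl}(e_j+e_l)(e_j+e_l)^\top+E.
\]
The sum over edges has operator norm $O(\delta)$, and $E$ has operator norm $O(\delta^2)$. Expanding $\log\det$ about the diagonal matrix gives
\begin{align*}
g(\alpha,b)&=\sum_j\{a\log(4u_j)-u_j\}+\sum_{\{j,l\}}c_{jl}\Big(\frac a{4u_j}+\frac a{4u_l}-1\Big)+O(k\delta^2)\\
&=\sum_j\{a\log(4u_j)-u_j\}-\frac{a\delta}2U(\sign b)+O(k\delta^{3/2}).
\end{align*}
The function $a\log(4u)-u$ is largest at $u=a$. By Steps 2 and 4 and \eqref{split}, every global maximizer therefore satisfies
\[
\max\ell_a\le\Lambda-\frac{a\delta}2U(\sign b)+O(k\delta^{3/2}).
\]
On the other hand, take $\alpha=\alpha^*$, all $u_j=a$, and signs that attain $U^*$. This gives
\[
\max\ell_a\ge\Lambda-\frac{a\delta}2U^*-O(k\delta^{3/2}).
\]
The two bounds prove (i) and complete the proof of (ii).

\medskip
\noindent\textit{Step 6: the variances.}
At a global maximizer, the vertex terms give $S\succeq4\{a-O(\delta^{1/2})\}I$. Since $\|z_i\|^2\le4$,
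\[
q_i=z_i^\top S^{-1}z_i\le\{1+O(\delta^{1/2})\}/a.
\]
By Cauchy--Schwarz, $(s^\top S^{-1}z_i)^2\le tq_i$. Block inversion then yields
\[
v_i=q_i+\frac{(1-s^\top S^{-1}z_i)^2}{t_0+t-s^\top S^{-1}s}\le q_i+\frac{2(1+tq_i)}{t_0}\le(1+6\delta^2)q_i+\frac8N.
\]
This proves (iii). \qed

\subsection{Proof of Theorem \ref{hard}}

We use the inapproximability of maximum cut in cubic graphs \citep{BK99,AK00}. There is a constant $\rho>0$ such that, for graphs with $k$ vertices and maximum degree three, it is NP-hard to compute $U^*$ within additive error $\rho k$.

Fix $r\ge r_0$ with $Cr^{-1/2}\le\min\{\varepsilon,\rho,a\rho/8\}$. Take $Y=N$ and $c=a\rho/(24r)$. The data set has $n=O(k^2)$ rows and is not separated. By Proposition \ref{graph}(iii), it belongs to $\mathcal D_\varepsilon$.

Since $p\le3k$, part (i) of the proposition turns any approximation of $\max\ell_a$ within $2cp$ into an approximation of $U^*$ within $\rho k/2+\rho k/4$. The constant $\Lambda$ can be computed to within the remaining margin. This proves (a).

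Given a solution $\beta$ of (b), we evaluate $\ell_a(\beta)$ within $cp$ and argue in the same way. This evaluation takes polynomial time. Indeed, $a\log\det K(\beta)\ge\ell_a(0)-cp$, so polynomially many digits of the weights suffice.

By part (ii) of the proposition, a solution of (c) reveals the signs of the slopes of a global maximizer. These signs determine $U^*$ within $\rho k$, which proves (c).

To obtain separated data, append $m$ event-free subjects with $z=0$, and a new covariate that indicates this group. Let $\gamma$ be their linear predictor, which is now a free parameter. The objective becomes
\[
\ell_a(\alpha,b)-mL(\gamma)+a\log\{mw(\gamma)\}.
\]
The added terms are maximized at $\pi(\gamma)=a/(m+2a)$, and their maximum is explicit. The old variances are unchanged, and the new ones equal
\[
\frac1{mw(\gamma)}=\frac{(m+2a)^2}{am(m+a)}=\frac{1+O(r^{-2})}a.
\]
For large $r$ the preceding argument applies, with $p=k+2\le3k$. \qed

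\subsection{Proof of Theorem \ref{apx}}

Let $\tau=\lceil\log n\rceil$. Given $\beta^0$, with linear predictors $\eta_i^0$, consider the polyhedron defined by
\[
x_i^\top\beta=\eta_i^0\quad\text{if }|\eta_i^0|\le\tau,\qquad\sign(\eta_i^0)\,x_i^\top\beta\ge\tau\quad\text{otherwise}.
\]
It contains $\beta^0$ and contains no line. On it, the log-likelihood term of an observation of the first kind is constant. The term of an observation of the second kind lies between $\min\{0,(2y_i-1)\eta_i\}-e^{-\tau}$ and $\min\{0,(2y_i-1)\eta_i\}$. This minimum is linear in $\beta$ there, because the sign of $\eta_i$ is fixed.

Hence $A-1\le\ell\le A$ on the polyhedron, for an affine function $A\le0$. Let $\beta^1$ be a vertex that maximizes $A$. Then $\ell(\beta^1)\ge\ell(\beta^0)-1$. Moreover, there are $p$ linearly independent rows with $|x_i^\top\beta^1|\le\tau$.

Apply this first to a point within $1$ of $\sup\ell$. By Cramer's rule, the cube $\|\beta\|_\infty\le p!\,B^{p-1}\tau$ contains a point within $2$ of $\sup\ell$. The ellipsoid method therefore finds a rational $\beta^0$ with $\ell(\beta^0)\ge\sup\ell-3$. Linear programming then gives the corresponding $\beta^1$, with $\ell(\beta^1)\ge\sup\ell-4$.

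At $\beta^1$, the $p$ independent rows have weights at least $e^{-\tau}/4\ge1/(11n)$, and their determinant is a nonzero integer. Thus $\det K(\beta^1)\ge(11n)^{-p}$. For every $\beta$, Hadamard's inequality gives $\det K(\beta)\le(nB^2/4)^p$. Consequently,
\[
\max\ell_a-\ell_a(\beta^1)\le4+ap\log(11n^2B^2/4)\le4+2ap\log(2nB).
\]
This proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem[Albert and Anderson(1984)]{AA84} Albert, A. and Anderson, J. A. (1984). On the existence of maximum likelihood estimates in logistic regression models. \emph{Biometrika}, 71, 1--10.

\bibitem[Alimonti and Kann(2000)]{AK00} Alimonti, P. and Kann, V. (2000). Some APX-completeness results for cubic graphs. \emph{Theoretical Computer Science}, 237, 123--134.

\bibitem[Berman and Karpinski(1999)]{BK99} Berman, P. and Karpinski, M. (1999). On some tighter inapproximability results. \emph{Proceedings of ICALP}, Lecture Notes in Computer Science 1644, 200--209.

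\bibitem[Chen et al.(2008)]{CIK08} Chen, M.-H., Ibrahim, J. G. and Kim, S. (2008). Properties and implementation of Jeffreys's prior in binomial regression models. \emph{Journal of the American Statistical Association}, 103, 1659--1664.

\bibitem[Chen et al.(2014)]{CGWY14} Chen, X., Ge, D., Wang, Z. and Ye, Y. (2014). Complexity of unconstrained $L_2$-$L_p$ minimization. \emph{Mathematical Programming}, 143, 371--383.

\bibitem[Firth(1993)]{F93} Firth, D. (1993). Bias reduction of maximum likelihood estimates. \emph{Biometrika}, 80, 27--38.

\bibitem[Gr\"otschel et al.(1988)]{GLS88} Gr\"otschel, M., Lov\'asz, L. and Schrijver, A. (1988). \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, Berlin.

\bibitem[Heinze and Schemper(2002)]{HS02} Heinze, G. and Schemper, M. (2002). A solution to the problem of separation in logistic regression. \emph{Statistics in Medicine}, 21, 2409--2419.

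\bibitem[King and Zeng(2001)]{KZ01} King, G. and Zeng, L. (2001). Logistic regression in rare events data. \emph{Political Analysis}, 9, 137--163.

\bibitem[Kosmidis and Firth(2010)]{KF10} Kosmidis, I. and Firth, D. (2010). A generic algorithm for reducing bias in parametric estimation. \emph{Electronic Journal of Statistics}, 4, 1097--1112.

\bibitem[Kosmidis and Firth(2021)]{KF21} Kosmidis, I. and Firth, D. (2021). Jeffreys-prior penalty, finiteness and shrinkage in binomial-response generalized linear models. \emph{Biometrika}, 108, 71--82.

\bibitem[Kosmidis and Zietkiewicz(2023)]{KZ23} Kosmidis, I. and Zietkiewicz, P. (2023). Jeffreys-prior penalty for high-dimensional logistic regression: a conjecture about aggregate bias. arXiv:2311.11290.

\bibitem[Ogawa and Tomo(2023)]{OT23} Ogawa, M. and Tomo, Y. (2023). Existence of Firth's modified estimates in binomial regression models. arXiv:2304.07484.

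\bibitem[Puhr et al.(2017)]{P17} Puhr, R., Heinze, G., Nold, M., Lusa, L. and Geroldinger, A. (2017). Firth's logistic regression with rare events: accurate effect estimates and predictions? \emph{Statistics in Medicine}, 36, 2302--2317.

\bibitem[Rigon and Aliverti(2023)]{RA23} Rigon, T. and Aliverti, E. (2023). Conjugate priors and bias reduction for logistic regression models. \emph{Statistics and Probability Letters}, 202, 109901.

\end{thebibliography}
\end{document}
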